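# The $DD\rho$ Vertex: What does one gluon change?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $O(\alpha_s)$ correction to the three-point QCD sum rule for the $DD\rho$ vertex in the heavy-quark limit. In coordinate space it reduces to the square of the angle under which the light current sees the heavy-quark line. This gives the two-loop double discontinuities in closed form, for an off-shell $\rho$ and for an off-shell $D$. The correction gives the $\rho$ off-shell form factor a power tail that is absent at leading order. We also derive a sum rule for the on-shell coupling that needs no fitted extrapolation. In it, the radiative correction lowers the coupling by 20 to 50%.

PACS numbers: 14.40.Lb, 12.38.Lg, 12.39.Hg, 11.55.Hx

---

The apparent size of a hadronic vertex depends on which of its legs serves as the probe. Bracco, Chiapparini, Lozéa, Navarra and Nielsen [1] showed this for the $DD\rho$ vertex with three-point QCD sum rules. They found a soft form factor for an off-shell $\rho$ and a hard one for an off-shell $D$. Extrapolating a Gaussian and a monopole fit to the poles, they obtained $g_{DD\rho}=4.3\pm0.3$.

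In that calculation the quarks do not interact. Yet a single gluon roughly doubles the two-point function of the same heavy-light currents [2]. One may therefore ask: i) how does gluon exchange change the two form factors? and ii) how much does it change the coupling?

The vertex has since been studied on the lattice [3], with Dyson–Schwinger equations [4], and with dispersion relations [5]. The most advanced sum rule calculation that we know is the light-cone analysis of Jiang and Jin [6]. It includes $O(\alpha_s)$ terms at twist two, with the $\rho$ on shell. To our knowledge, the three-point sum rules for charm vertices [7] have remained at order $\alpha_s^0$. Two-loop three-point results exist when the probe couples to the heavy quark [8] and when all quarks are massless [9]. The double spectral density for general masses was singled out as a missing ingredient in [10].

Here we obtain this density for a probe coupled to the massless quark, with an infinitely heavy spectator. We treat the perturbative term and leave out condensates and $1/m_c$ corrections. The results apply equally to the $BB\rho$ vertex.

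Let $h_v$ be the static quark field, and set $j_q=\sqrt2\,\bar h_v i\gamma_5q$, $J_\mu=\bar u\gamma_\mu d$ and $a=C_F\alpha_s/\pi$. The two-point function at Euclidean time $T$ is known [2]:

$$C(T)=\int_0^\infty d\omega\,e^{-\omega T}\rho_2(\omega),\qquad \rho_2=\frac{3\omega^2}{\pi^2}\Big[1+a\Big(\frac{17}4+\frac{\pi^2}3-\frac32\ln\frac{2\omega}\mu\Big)\Big].\tag{1}$$

Equivalently, $C=(6/\pi^2T^3)[1+a(2+\pi^2/3+3L/2)]$ with $L=\ln(\mu Te^{\gamma_E}/2)$. The $D$ meson contributes $\hat f^2e^{-\bar\Lambda T}$, where $\hat f$ is the static limit of $f_D\sqrt{m_D}$ and $\bar\Lambda=m_D-m_c$. The three-point function is

$$G_\mu(x)=\langle0|\,\mathrm T\{j_u(x_2)J_\mu(x)j_d^\dagger(x_1)\}|0\rangle,\qquad x_2-x_1=Tv .\tag{2}$$

In momentum space it has the structures $v_\mu$ and $q_\mu$. The coefficient of $v_\mu$ depends on $Q^2=-q^2$ and on the residual energies $\omega,\omega'$ of the heavy currents, defined by $p^2=m_c^2+2m_c\omega$ and likewise for $p'$. We need two double spectral densities of this coefficient:

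- $\rho^{(\rho)}$, taken in $\omega,\omega'>0$ at fixed $Q^2>0$, for an off-shell $\rho$;
- $\rho^{(D)}$, taken in $\omega>0$ and $t=-Q^2>0$ at fixed $\omega'<0$, for an off-shell $D$. We restrict it to $t<(\omega-\omega')^2$.

Define

$$\Sigma=\omega+\omega',\quad\Delta=\omega-\omega',\quad k=\sqrt{\Delta^2+Q^2},\quad u_\pm=\frac{\Sigma\pm k}2,\quad k_\pm=\frac{k\pm\Delta}2,$$

together with $Z=u_+u_-=\omega\omega'-Q^2/4$, $\ell(x)=x\ln|x|$, and

$$H=Z\ln\Big|\frac{u_+}{u_-}\Big|\ln\Big|\frac{Q^2}{4Z}\Big|+\Sigma\,\big[\ell(u_+)-\ell(u_-)-\ell(k_+)-\ell(k_-)\big].\tag{3}$$

Our main result is

$$\rho^{(\rho)}=\frac{3Q^2}{2\pi^2k^3}\big[Z\,\Theta(Z)+a\,w^{(\rho)}\big],\qquad \rho^{(D)}=\frac{3Q^2}{2\pi^2k^3}\big[Z\,\Theta(-Z)+a\,w^{(D)}\big],\tag{4}$$

where $\Theta$ is the step function. For an off-shell $\rho$,

$$\begin{aligned}w^{(\rho)}={}&Z\Big[\frac72+\frac{\pi^2}4-\frac32\ln\frac{2u_-}\mu-\frac14\ln^2\frac{4u_+^2}{Q^2}-\frac12\mathrm{Li}_2\Big(-\frac{4Z}{Q^2}\Big)\Big]+\frac34u_-^2\\&+\Sigma\,\ell(u_+)-\frac\Sigma2\big[\ell(\omega)+\ell(\omega')+\ell(k_+)+\ell(k_-)\big]&&(Z>0),\\ w^{(\rho)}={}&H&&(Z<0).\end{aligned}\tag{5}$$

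For an off-shell $D$,

$$\begin{aligned}w^{(D)}={}&Z\Big[\frac72+\frac{\pi^2}{12}-\frac32\ln\frac{2u_+}\mu-\frac14\ln^2\Big|\frac{u_+}{u_-}\Big|+\frac12\mathrm{Li}_2\Big(\frac t{4Z}\Big)\Big]+\frac34u_+^2\\&+\frac\Sigma2\big[\ell(u_+)+\ell(u_-)-\ell(\omega)-\ell(\omega')\big]&&(Z<0),\\ w^{(D)}={}&\frac12\,\mathrm{sgn}(\Sigma)\,H+\frac32\,\Theta(\Sigma)\Big[\frac{\Sigma k}2-Z\ln\frac{u_+}{u_-}\Big]&&(Z>0).\end{aligned}\tag{6}$$

Up to normalization, the Born terms in (4) are the heavy-quark limits of $\rho_1^{(\rho)}+\rho_2^{(\rho)}$ and $\rho_2^{(D)}$ of [1]. The functions $w$ are new.

To derive them we first compute (2). Every $O(\alpha_s)$ graph has the colour factor $N_cC_F$ and contains no vacuum polarization. The calculation is thus that of quenched massless QED, which is conformally invariant. The operator $j_q$ is the lowest operator at the end of a Wilson line, so it transforms covariantly under the conformal maps that preserve the line. This symmetry has been used for heavy-light operators in [11], and the map to $\mathbb R\times S^3$ for Wilson lines in [12].

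Send $x_1$ to the origin and $x_2$ to infinity, and pass to $\mathbb R\times S^3$. With $X_i=(x-x_i)^2$, the time on the cylinder is $\tfrac12\ln(X_1/X_2)$, and the Weyl factor is $T/\sqrt{X_1X_2}$. The static quark sits at the pole $\theta=0$. Circular arcs through $x_1$ and $x_2$ become rays, so the polar angle of $x$ is $\theta=\pi-\chi$. Here $\chi$ is the angle subtended at $x$ by the segment $x_1x_2$.

The ratio $G_\mu/C$ becomes the expectation value of the current in the lowest state of the light quark on the sphere. In the pseudoscalar channel the light spin is averaged, so the only possible spatial component points along $\theta$. Conservation and regularity force it to vanish. Hence

$$G_\mu=C(T)\,\frac{T^2}{X_1X_2}\Big[\frac{(x-x_1)_\mu}{X_1}-\frac{(x-x_2)_\mu}{X_2}\Big]\,n(\theta),\tag{7}$$

where $n$ is the charge density on the unit sphere, normalized to one.

In Coulomb gauge on the sphere there are three kinds of $O(\alpha_s)$ terms, and at this order their effects add.

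1. The self-energy of the static quark is a constant.
2. The terms involving only the light quark are $SO(4)$ invariant. They leave the state in the representation $(\frac12,0)$ or $(0,\frac12)$. Scalar harmonics carry $(j,j)$, and only $j=0$ occurs in $(\frac12,0)\otimes(\frac12,0)$. These terms therefore leave $n$ uniform.
3. The static quark produces the instantaneous potential $V=-a(\pi-\theta)\cot\theta$, up to a constant. This is the Green function of the sphere with its zero mode removed.

Only the third term affects $n$. It does so through first-order perturbation theory for the Dirac equation, in which the negative-energy states account for the pair graphs. The density induced in the Dirac sea vanishes by the colour trace.

Write the two radial amplitudes of the lowest level as $P\cos\varphi$ and $-P\sin\varphi$, so that $n\propto P^2$. The radial Dirac equations on the sphere are

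$$\varphi'=E-V-\frac{\sin2\varphi}{\sin\theta},\qquad(\ln P)'=\frac{\cos2\varphi-\cos\theta}{\sin\theta}.\tag{8}$$

Substitution shows that, to first order in $a$, they are solved by

$$E=\frac32-\frac a2,\qquad\varphi=\frac\theta2+\frac a2(\pi-\theta),\qquad(\ln P)'=-a(\pi-\theta).\tag{9}$$

The homogeneous solution $\delta\varphi\propto1/\sin^2\theta$ is singular at both poles, so (9) is the only regular solution. Thus $n\propto1+a\chi^2$. The average of $\chi^2$ over the sphere is $\frac2\pi\int_0^\pi\chi^2\sin^2\chi\,d\chi=\frac{\pi^2}3-\frac12$. Normalizing $n$ and inserting (1), we obtain

$$\boxed{\,G_\mu=\frac3{\pi^4\,TX_1X_2}\Big[\frac{(x-x_1)_\mu}{X_1}-\frac{(x-x_2)_\mu}{X_2}\Big]\Big[1+a\Big(\frac52+\frac32L+\chi^2\Big)\Big].}\tag{10}$$

This formula can be tested against results not used in deriving it. Far from the heavy line, $\chi\to0$ and the two heavy currents merge into a local vector current. The Wilson coefficient for this is $1+a(\frac74+\frac32L)$, by Eqs. (39) and (40) of [13] with $n=0$ and $\Gamma=\gamma^z$. The two-point function of the vector current supplies the factor $1+\alpha_s/\pi=1+\frac34a$. The product is $1+a(\frac52+\frac32L)$, exactly as in (10). Both the cancellation of $\pi^2/3$ and the constant $5/2$ are confirmed.

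We now take the discontinuities. Let $r$ be the distance of $x$ from the line, and let $\tau_1$ and $\tau_2=T-\tau_1$ be the times from $x_1$ to $x$ and from $x$ to $x_2$. Then $X_i=r^2+\tau_i^2$, and the Born term of the time component $G_0$ is $(3/\pi^4)(r^2+\tau_1\tau_2)/(X_1X_2)^2$. Define $W$ by

$$\int d^3x\,e^{-i\mathbf k\cdot\mathbf x}\,G_0=\int d\omega\,d\omega'\,e^{-\omega\tau_1-\omega'\tau_2}\,W(\omega,\omega',k).\tag{11}$$

For $\tau_1,\tau_2>0$ the intermediate states are two heavy mesons, which is the cut for an off-shell $\rho$. For $\tau_2<0$ they are a heavy meson and a light state of mass squared $t$, which is the cut for an off-shell $D$. Either cut amplitude is conserved, and so equals $\rho^{(M)}(v_\mu+\Delta\,q_\mu/Q^2)$ with $M=\rho$ or $D$. Its time component gives $\rho^{(M)}=Q^2W/k^2$.

Put $A_{1,2}=\tau_1\mp ir$ and $A_{3,4}=\tau_2\mp ir$. Then $r^2+\tau_1\tau_2=(A_1A_4+A_2A_3)/2$ and $e^{2i\theta}=A_2A_4/(A_1A_3)$. Applying $A^{-\alpha}=\int_0^\infty dp\,p^{\alpha-1}e^{-pA}/\Gamma(\alpha)$ to each factor gives

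$$\frac{r^2+\tau_1\tau_2}{X_1^2X_2^2}\,e^{2i\lambda\theta}=\frac1{4\Gamma_\lambda}\int d\omega\,d\omega'\,d\kappa\;e^{-\omega\tau_1-\omega'\tau_2+i\kappa r}\int dp_2\,N R^\lambda .\tag{12}$$

Here $\omega=p_1+p_2$, $\omega'=p_3+p_4$, $\kappa=p_1+p_3-p_2-p_4$, and

$$N=p_2p_3+p_1p_4,\qquad R=\frac{p_1p_3}{p_2p_4},\qquad\Gamma_\lambda=(1-\lambda^2)\Big(\frac{\pi\lambda}{\sin\pi\lambda}\Big)^2=1+\lambda^2\Big(\frac{\pi^2}3-1\Big)+\dots$$

For $\tau_2<0$ the same formula holds with $p_3,p_4$ negative and $\theta$ replaced by $-\chi$.

The radial Fourier transform differentiates with respect to $\kappa$, so we need $S_\lambda=-2\,\partial_\kappa\int dp_2\,NR^\lambda$. Until Eq. (15), the symbols $u_\pm,k_\pm,Z,Q^2$ are evaluated at $k=\kappa$. At fixed $p_2$, the operator $-2\partial_\kappa$ maps $N$ to $p_1-p_2$ and $\ln R$ to $-\omega'/(p_3p_4)$. We also have

$$\partial_{p_2}(p_1p_2R^\lambda)=R^\lambda\Big[p_1-p_2-\lambda\omega+\lambda\omega'\frac{p_1p_2}{p_3p_4}\Big],\qquad Z=N+p_1p_2+p_3p_4 .$$

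Integrating by parts, with the endpoints defined by analytic continuation in the exponents, we find

$$S_\lambda=Z\,\mathcal K_\lambda+\lambda\Sigma\int dp_2\,R^\lambda,\qquad\mathcal K_\lambda=-\lambda\omega'\int\frac{dp_2}{p_3p_4}R^\lambda=-\lambda\,\mathrm{sgn}(\omega')\int\frac{dy}y R^\lambda,\tag{13}$$

where $y$ is proportional to $p_4/p_3$ or to its inverse. The last form is an Euler integral. By the symmetry $(\kappa,\lambda)\to(-\kappa,-\lambda)$ it suffices to take $\kappa>0$. There are three cases, which we expand through order $\lambda^2$.

(a) Off-shell $\rho$, $|\Delta|<\kappa<\Sigma$. Here $0<p_2<u_-$, and $R^{-1}=(4u_-^2/Q^2)\,y(1-y)/(1+4Zy/Q^2)$ with $0<y<1$. Writing $l_a=\ln(Q^2/4u_-^2)$,

$$\mathcal K_\lambda=1+\lambda l_a+\lambda^2\Big[\frac{l_a^2}2-\frac{\pi^2}6+\mathrm{Li}_2\Big(-\frac{4Z}{Q^2}\Big)\Big],$$

$$\int dp_2\ln R=\ell(\omega)+\ell(\omega')-\ell(k_+)-\ell(k_-)-2\ell(u_-).$$

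(b) Off-shell $D$, $|\Sigma|<\kappa<\Delta$. Here $0<p_2<-k_-$, and $R=|u_+/u_-|\,y(1+Q^2y/4Z)/(1-y)$ with $0<y<1$. Writing $l_b=\ln|u_+/u_-|$,

$$\mathcal K_\lambda=1+\lambda l_b+\lambda^2\Big[\frac{l_b^2}2+\frac{\pi^2}6-\mathrm{Li}_2\Big(\frac t{4Z}\Big)\Big],$$

$$\int dp_2\ln R=\ell(\omega)+\ell(\omega')-\ell(u_+)-\ell(u_-).$$

(c) Either channel, $\kappa<\min(|\Sigma|,|\Delta|)$. Take $|\omega'|<\omega$; the other case follows by exchanging $\omega$ and $|\omega'|$. The range of $p_2$ has length $|\omega'|$, and $R=(u_+/u_-)\,y(1+|Q^2/4Z|\,y)/(1+y)$ with $0<y<\infty$. Then

$$\mathcal K_\lambda=\lambda\,\mathrm{sgn}(\omega')\,(1+\lambda l_b)\ln\Big|\frac{Q^2}{4Z}\Big| .$$

In the $D$ channel, $\int dp_2\ln R=\ell(k_+)+\ell(k_-)-\ell(u_+)+\ell(u_-)$.

For a function $f$ even in $r$, the Fourier transform in (11) is $-(2\pi/k)\,\partial_k\int_{-\infty}^\infty dr\,e^{-ikr}f$. Even terms therefore contribute to $W$ through $(3/2\pi^2k)\,S_\lambda/\Gamma_\lambda$ at $\kappa=k$. The order $\lambda^0$ is the Born term in (4). The square of the angle is $-\frac12$ times the coefficient of $\lambda^2$.

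In the $D$ channel $\chi^2$ is even in $r$. Cases (b) and (c) then give the $\chi^2$ part of $w^{(D)}$ directly:

$$\begin{cases}Z\Big[\dfrac{\pi^2}{12}-\dfrac12-\dfrac{l_b^2}4+\dfrac12\mathrm{Li}_2\Big(\dfrac t{4Z}\Big)\Big]+\dfrac\Sigma2\big[\ell(u_+)+\ell(u_-)-\ell(\omega)-\ell(\omega')\big],&Z<0,\\[2mm] \frac12\,\mathrm{sgn}(\Sigma)\,H,&Z>0.\end{cases}\tag{14}$$

In the $\rho$ channel $\chi^2=\pi^2-2\pi\theta+\theta^2$, and the middle term is odd in $r$. Since $\int_0^\infty dr\,\sin kr\cos\kappa r=\mathrm P\,k/(k^2-\kappa^2)$, it contributes to $w^{(\rho)}$ the principal value

$$\mathrm P\!\int_{-\Sigma}^\Sigma\frac{d\kappa\;S^{(1)}(\kappa)}{k-\kappa},\qquad S^{(1)}=\begin{cases}Z\,l_a+\Sigma u_-,&|\Delta|<\kappa<\Sigma,\\ Z\ln|Q^2/4Z|+\Sigma\min(\omega,\omega'),&0<\kappa<|\Delta|.\end{cases}\tag{15}$$

Here $S^{(1)}$ is the coefficient of $\lambda$ in $S_\lambda$, and it is even in $\kappa$.

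To evaluate (15), continue $H$ analytically in $k$ from the region $k>\Sigma$, at fixed $\Sigma$ and $\Delta$. The continued function is odd, vanishes at infinity, and is cut only along $[-\Sigma,\Sigma]$. For $|\Delta|<k<\Sigma$, just above the cut, both logarithms in the first term of (3) acquire $-i\pi$. For $|k|<|\Delta|$ only the first one does. Adding the phases of the $\ell$ terms gives the imaginary part $-\pi S^{(1)}$ in both ranges.

The continued function is therefore the Cauchy integral of $S^{(1)}$. Its real part shows that (15) equals $H$ for $Z<0$ and $H-\pi^2Z$ for $Z>0$. The $-\pi^2Z$ cancels the $\pi^2$ term of $\chi^2$. For $Z>0$ the $\chi^2$ part of $w^{(\rho)}$ is thus

$$H-\frac Z2\Big[\frac{l_a^2}2-\frac{\pi^2}2+1+\mathrm{Li}_2\Big(-\frac{4Z}{Q^2}\Big)\Big]-\frac\Sigma2\big[\ell(\omega)+\ell(\omega')-\ell(k_+)-\ell(k_-)-2\ell(u_-)\big].\tag{16}$$

Its squared and mixed logarithms combine into $-\frac14Z\ln^2(4u_+^2/Q^2)$.

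It remains to include $L$. At fixed $\Delta$ and $k$, the variable conjugate to $T$ is $\Sigma/2$. Under the Laplace transform, multiplication by $L$ sends $u^n\Theta(u)$ to $u^n[1+\dots+\frac1n-\ln(2u/\mu)]\Theta(u)$. Since $Z=u_\pm^2\mp ku_\pm$,

$$L:\quad Z\,\Theta(u_\pm)\;\longmapsto\;\Big\{Z\Big[1-\ln\frac{2u_\pm}\mu\Big]+\frac{u_\pm^2}2\Big\}\Theta(u_\pm).\tag{17}$$

The Born term is $Z\,\Theta(u_-)$ in the $\rho$ channel and $Z[\Theta(u_+)-\Theta(u_-)]$ in the $D$ channel. Adding $\frac52$ times the Born term and $\frac32$ times its image under (17) to the $\chi^2$ parts gives (5) and (6). This completes the derivation.

The algebra passes two further checks. Both $w^{(\rho)}$ and $w^{(D)}$ are continuous across $Z=0$. Also, as $Q^2\to0$ we have $Q^2/k^3\to2\delta(\Delta)$, and (5) gives $\rho^{(\rho)}\to\delta(\omega-\omega')\rho_2(\omega)$. This is the Ward identity.

On the hadronic side, define $\langle D|J_\mu|D\rangle=F(Q^2)(p+p')_\mu$ and $\langle0|J_\mu|\rho\rangle=m_\rho f_\rho\epsilon_\mu$. The vertex function for an off-shell $\rho$ is $g^{(\rho)}=(Q^2+m_\rho^2)F/(m_\rho f_\rho)$. With the usual assumption of quark-hadron duality, the two sum rules are

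$$\hat f^2e^{-\bar\Lambda T}F(Q^2)=\int_\Omega d\omega\,d\omega'\,e^{-\Sigma T/2}\rho^{(\rho)},\tag{18}$$

$$\frac{\hat f^2m_\rho f_\rho\,g^{(D)}(\omega')}{\bar\Lambda-\omega'}\,e^{-\bar\Lambda\tau-m_\rho^2/M^2}=\int_0^{s_0}\!dt\int_0^{\omega_0}\!d\omega\;e^{-\omega\tau-t/M^2}\rho^{(D)} .\tag{19}$$

The region $\Omega$ is the square $\omega,\omega'<\omega_0$ or the triangle $\Sigma<2\omega_0$ [14], and (19) applies for $-\omega'>\sqrt{s_0}$. If $\hat f^2$ is taken from (1) with the same $T$ and $\omega_0$, the Ward identity gives $F(0)=1$ exactly. For comparison, the fit of [1] corresponds to $F(0)=2.53/5.45\simeq0.46$.

We can now answer question i). The Born term of (18) vanishes identically for $Q>2\omega_0$, so at leading order $F$ falls faster than any power. The correction does not vanish there. Expanding (3) at large $k$ gives $H\to\frac83\Sigma\,\omega^2\omega'^2/k^3$, and hence

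$$\rho^{(\rho)}\to\frac{4\pi^2a}{9}\,\frac{(\omega+\omega')\,\rho_2(\omega)\rho_2(\omega')}{Q^4}.$$

For the square region, the integral in (18) factorizes into the two-point sum rule at time $T/2$ and its derivative. At first order in $\alpha_s$ this yields

$$F(Q^2)\to\frac{8\pi}9\,C_F\alpha_s\,\frac{\hat f^2\bar\Lambda}{Q^4},\qquad\bar\Lambda\ll Q\ll m_c .\tag{20}$$

The Borel parameter and the threshold have dropped out. Thus $g^{(\rho)}$ has a $1/Q^2$ tail, which a Gaussian cannot describe.

For a $D$ far off shell, (6) gives

$$\rho^{(D)}\to\frac{3t\,\omega}{2\pi^2\omega'^2}\Big[1+a\Big(\frac72+\frac{\pi^2}{12}-\frac32\ln\frac{2\omega}\mu-\frac14\ln^2\frac{|\omega'|}\omega\Big)\Big].\tag{21}$$

By (19), $g^{(D)}$ falls like $1/|\omega'|$. This is the monopole behaviour, now softened by a double logarithm. The virtuality of the $D$ is $m_D^2-p'^2\simeq2m_c(\bar\Lambda-\omega')$, so its squared cut-off grows like $m_c$, while that of the $\rho$ stays finite. The ordering of the two sizes found in [1] survives the correction.

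For question ii) we use (10) to reach the $\rho$ pole without a fit. Let $B(T,Q^2)$ be the integral in (18) extended over all $\omega,\omega'$. Take $n=(1,0,0,1)$ and a frame with $n\cdot q=0$, where $\rho^{(\rho)}$ is the $n$ component of the cut amplitude. The condition $q_3=\Delta$ is imposed by integrating $G$ along the null line $x_3=s$, $\tau_{1,2}=\tau\pm is$, with $\tau=T/2$.

At transverse distance $b$ we then have $X_{1,2}=b^2+\tau^2\pm2i\tau s$, and the Born term of $n\cdot G$ is $(3/\pi^4)(b^2+\tau^2)/(X_1X_2)^2$. The substitution $2\tau s=(b^2+\tau^2)\tan\psi$ gives $\cos\chi=c\cos\psi$, with $c=(b^2-\tau^2)/(b^2+\tau^2)$. Therefore

$$B=\frac6{\pi^2T^3}\int d^2b\;\frac{\tau^2\,e^{i\mathbf Q\cdot\mathbf b}}{\pi(b^2+\tau^2)^2}\Big[1+a\Big(\frac52+\frac32L+Y(c)\Big)\Big],\tag{22}$$

$$Y=\frac2\pi\int_{-\pi/2}^{\pi/2}\!d\psi\,\cos^2\!\psi\,\arccos^2(c\cos\psi)=\frac{\pi^2}4+\frac12-\frac1c+2\,\mathrm{Li}_2(-c)+\frac{1-c^2}{c^2}\ln(1+c).\tag{23}$$

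The last step follows by integrating the Taylor series of $\arccos^2$, which gives $\pi^2/4+4\sum_{m\ge1}(-c)^m(m+1)/[m^2(m+2)]$.

Next expand $Y=\sum_j\xi_j[(1-c)/2]^j$. The series converges for all $b$, and

$$\xi_0=\frac{\pi^2}{12}-\frac12,\qquad\xi_1=8\ln2-2,\qquad\xi_2=16\ln2-10 .$$

Term $j$ transforms into $2(Q\tau/2)^{j+1}K_{j+1}(Q\tau)/(j+1)!$, which can be continued to $Q^2=-t-i0$. With $z=tT^2/16$, the spectral density $\sigma=\mathrm{Im}B/\pi$ in the $\rho$ channel is

$$\sigma=\frac6{\pi^2T^3}\Big\{\Big[1+a\Big(\frac52+\frac32L\Big)\Big]\sqrt z\,J_1(2\sqrt z)+a\sum_{j\ge0}\frac{\xi_j\,z^{(j+1)/2}}{(j+1)!}J_{j+1}(2\sqrt z)\Big\}.\tag{24}$$

We now replace the interval $t<s_0$ by the $\rho$ pole, in the spirit of [15]. We require this replacement to leave the charge unchanged, which selects the weight $1/t$. This gives

$$\zeta\,\hat f^2e^{-\bar\Lambda T}=\int_0^{s_0}\frac{dt}t\,\sigma(t,T)-\text{continuum},\qquad\zeta\equiv\frac{f_\rho}{m_\rho}\,g_{DD\rho}.\tag{25}$$

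The ratio $\zeta$ does not depend on how the coupling is normalized, and it equals one under vector meson dominance.

We subtract the region $\Sigma>2\omega_0$ term by term in $T$. Positive powers of $T$ have no spectral density there. The term $T^{-1}$ has density $1$, the term $T^{-1}L$ has density $-\ln(2\omega/\mu)$, and $T^mL$ with $m$ odd and positive has density $m!/\omega^{m+1}$, where $\omega=\Sigma/2$. Set $\mu=2/T$, $y_0=\omega_0T$ and $\eta=s_0T^2/16$, and divide by the two-point sum rule. The result is

$$\zeta=\frac{n_0+a\,n_1}{d_0+a\,d_1},\tag{26}$$

where, through order $\eta^3$,

$$\begin{aligned}d_0+a\,d_1&=\frac12\int_0^{y_0}dx\,x^2e^{-x}\Big[1+a\Big(\frac{17}4+\frac{\pi^2}3-\frac32\ln x\Big)\Big],\\ n_0&=\eta\,(1-e^{-y_0})-\frac{\eta^2}4+\frac{\eta^3}{36},\\ n_1&=\Big(2+\frac{\pi^2}{12}\Big)n_0-\frac32\eta\int_0^{y_0}dx\,e^{-x}\ln x+\frac{\eta^2}8\big[\xi_1-3\gamma_E+3\Gamma(-1,y_0)\big]\\&\quad+\eta^3\Big[\frac{\gamma_E-6\Gamma(-3,y_0)}{24}-\frac{3\xi_1-\xi_2}{108}\Big].\end{aligned}\tag{27}$$

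Table I evaluates these expressions for $\omega_0=1$ GeV and $s_0=1.6\ \mathrm{GeV}^2$, close to the thresholds of [1], and for $\alpha_s=0.4$. We omit condensates from both sum rules, which preserves the Ward identity.

| $T$ (GeV$^{-1}$) | $\zeta$, leading order | $n_1/n_0$ | $d_1/d_0$ | $\zeta$, Eq. (26) | $\zeta$, Eq. (26) expanded in $a$ |
|---|---|---|---|---|---|
| 1.5 | 0.85 | 4.49 | 7.60 | 0.65 | 0.40 |
| 2.0 | 0.95 | 4.33 | 7.23 | 0.74 | 0.48 |
| 2.5 | 1.06 | 4.29 | 6.97 | 0.84 | 0.58 |

**TABLE I:** The on-shell coupling in units of its vector meson dominance value.

Two conclusions follow from the table. First, the three-point function itself grows by about 75%. A leading-order calculation normalized with a fixed physical $f_D$ misses all of this increase.

Second, the correction does not cancel in the ratio. It multiplies the coupling by about $1-2.9\,C_F\alpha_s/\pi$. The sign is explained by (10): the factor $1+a\chi^2$ draws the light quark toward the heavy one and depletes the long-distance tail carried by the $\rho$.

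At $T=2\ \mathrm{GeV}^{-1}$, Eq. (26) gives $\zeta=0.74$. This corresponds to $g_{DD\rho}\simeq4.0$ in the normalization of [1], where $m_\rho/f_\rho$ is replaced by $5.45$. The Borel dependence in the table is $\pm0.1$ in $\zeta$. The last two columns differ by about $0.26$, which is formally of order $\alpha_s^2$. Both effects exceed the 7% error quoted in [1].

The numbers also depend on the thresholds and on the omitted condensate and $1/m_c$ terms. We therefore do not claim that they compete in precision with the lattice or dispersive determinations [3,5]. The advance lies in the formulas (4)–(6), (10) and (24), which are exact at order $\alpha_s$ in the heavy-quark limit.

In summary, we have taken the three-point sum rule for the $DD\rho$ vertex to next-to-leading order, in closed form and for both choices of the off-shell meson. One gluon preserves the ordering of the two vertex sizes. It gives the $\rho$ off-shell form factor a calculable power tail, and it lowers the on-shell coupling by more than the uncertainty previously assigned to it. The $O(\alpha_s)$ terms at finite charm mass and the $O(\alpha_s)$ quark condensate term remain to be computed.
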